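\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}[1]{\bm{#1}}
\newcommand{\fl}[1]{\llbracket #1\rrbracket}

\title{A change of variables proof of the hyperbolic\\
and spherical isomorphism theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Helmuth, and Swan extended the BFS--Dynkin, Ray--Knight, and
Eisenbaum isomorphism theorems to hyperbolic and hemispherical spin models,
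with the vertex-reinforced and vertex-diminished jump processes in place of
simple random walk. We give one short proof of all of these theorems and of
their supersymmetric versions.

The radial weight of each spin model conjugates a step of its random walk to
ordinary integration in one variable. After this conjugation the curvature no
longer appears. What remains is checked on exponentials, using a geometric
series and a Gaussian integral.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An isomorphism theorem expresses a spin correlation through the local times of a
random walk. For the Gaussian free field and simple random walk there are three
classical examples, all descending from an idea of Symanzik~\cite{Sym}: the
BFS--Dynkin theorem~\cite{BFS,Dyn}, the generalised second Ray--Knight
theorem~\cite{EKMRS}, and Eisenbaum's theorem~\cite{Eis}. Bauerschmidt, Helmuth,
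and Swan~\cite{BHS} showed that each has a hyperbolic and a spherical
counterpart, in which the spins are not Gaussian and the walk is not Markovian.

This article shows that the curved theorems are the flat ones written in another
variable. This leads to a single proof, valid in all three geometries, of:
\begin{itemize}
\item the BFS--Dynkin theorem, including its form with a general observable,
  which is the fundamental integrated identity of~\cite{BHS}
  (Theorem~\ref{thm:dynkin});
\item the Ray--Knight and Eisenbaum theorems
  (Theorems~\ref{thm:rk} and~\ref{thm:eis});
\item the supersymmetric BFS--Dynkin and Ray--Knight theorems
  (Theorem~\ref{thm:susy}).
\end{itemize}

\subsection{Isomorphism theorems in three geometries}

Let $\eps\in\{0,1,-1\}$, and consider the walk $X_t$ on a finite set $\Lambda$
that has local times $\V{L}_t=(L^i_t)_{i\in\Lambda}$ and jumps
\begin{equation}\label{eq:rates}
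  \text{from $i$ to $j$ at rate }\ \beta_{ij}(1+\eps L^j_t).
\end{equation}
The three values of $\eps$ give simple random walk (SRW), the vertex-reinforced
jump process (VRJP), and the vertex-diminished jump process (VDJP). The matching
spins lie in $\R^n$, in hyperbolic space $\HH^n$, and in the hemisphere
$\bbS^n_+$. Each spin has a first component $x_i$ and a radial coordinate
$\ell_i$, and the BFS--Dynkin theorem reads
\begin{equation}\label{eq:intro}
  [x_ax_b\,g(\V{\ell})]
  =\Big[(1+\eps\ell_a)\int_0^\infty
    \E_{a,\V{\ell}}\big(g(\V{L}_t)1_{X_t=b}\big)\,dt\Big].
\end{equation}
Here $[\cdot]$ is the unnormalised spin expectation, and the walk starts at $a$
with local times $\V{\ell}$. In the supersymmetric version the average on the
right is replaced by evaluation at $\V{\ell}=\V{0}$.

The fifteen isomorphism theorems that we prove have the following numbers
in~\cite{BHS}.
\begin{center}
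\begin{tabular}{l|cccccc}
 & $\R^n$ & $\HH^n$ & $\bbS^n_+$ & $\R^{2|2}$ & $\HH^{2|2}$ & $\bbS^{2|2}_+$\\
\hline
BFS--Dynkin & 2.3 & 3.3 & 4.4 & 5.2 & 5.6 & 5.11\\
Ray--Knight & 2.5 & 3.4 & 4.5 & 5.4 & 5.7 & 5.12\\
Eisenbaum   & 2.6 & 3.5 & 4.6 & & &
\end{tabular}
\end{center}

\subsection{Proof ideas}

Parametrise each spin by its projection $v_i\in\R^n$, and put
$r_i=\frac12|v_i|^2$. All three spin measures then have the form
\[
  W(\V{r})\,e^{\frac12\sum_{i,j}\beta_{ij}v_i\cdot v_j}\,d\V{v},
\]
and only $W$ depends on $\eps$. The same function governs the walk. While the
walk waits at $i$ the variable $r_i$ increases, and the value at which the walk
leaves has law proportional to $W\,dr_i$. Replacing a test function $g$ by $Wg$
therefore removes $\eps$ from both sides of an isomorphism theorem. The resulting
identity is linear in $Wg$, so it suffices to check it for exponentials of
$\V{r}$. In the case of \eqref{eq:intro} it then says that a Gaussian covariance
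is the sum of its Neumann series.

The proof in~\cite{BHS} instead applies a Ward identity to the semigroup of
$(X_t,\V{L}_t)$. It uses the backward equation, the smoothness and decay of the
semigroup as a function of the initial local times, and a limit $t\to\infty$. Its
Ray--Knight theorems need, in addition, approximate delta functions and a
continuity estimate for stopped local times. Its supersymmetric theorems need the
localisation theorem. None of these steps occurs below, and the symmetries of the
models serve only to restate results already proved. In exchange we use explicit
coordinates and Gaussian integrals.

\subsection{Structure of this article}

Section~\ref{sec:flat} proves two identities that do not involve $\eps$.
Section~\ref{sec:curved} carries out the change of variables and deduces the
isomorphism theorems, and Section~\ref{sec:susy} treats the supersymmetric
models. Appendix~\ref{app} contains a bound that is needed only for test
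functions without compact support.

\subsection{Related literature}

The method of Section~\ref{sec:flat}, Fourier inversion followed by a Neumann
series, is that of Brydges, Fr\"ohlich, and Spencer~\cite{BFS}. Comparing Laplace
transforms is also a standard route to the flat Ray--Knight theorem,
see~\cite{EKMRS,Szn}. For the flat supersymmetric theory see~\cite{BIS}.

The clock $\V{r}$ is due to Sabot and Tarr\`es~\cite{ST15}. In
\cite[Section~3]{ST16} they computed, in this clock, the densities of the VRJP
and the VDJP with respect to SRW. Our Lemma~\ref{lem:conj} is an integrated form
of their computation, and we prove it directly. The contribution of this article
is to match the weight in that density with the radial weight of the spin model,
and to obtain all the theorems in the table from this match.

The hyperbolic BFS--Dynkin theorem was first proved in~\cite{BHS19}, in
horospherical coordinates. The formulation with a general observable $\rho$, and
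the choice of $\rho$ that yields Eisenbaum's theorem, are taken from~\cite{BHS}.
Closest in aim to the present article are the works of Chang, Liu, and
Zeng~\cite{CLZ} and of Chang, Huang, Liu, and Zeng~\cite{CHLZ}. They also view
the $\HH^{2|2}$ model as a reweighted free field, and they derive its isomorphism
theorems from Gaussian ones. To do so they average over a random environment,
using the theorem of~\cite{ST15} that represents the time-changed VRJP as an
explicit mixture of Markov processes. Our reduction does not need that theorem. A
Fourier argument like the one in Section~\ref{sec:susy} is used in~\cite{CLZ} to
prove the Parisi--Sourlas formula, and is credited there to Disertori and
Spencer.

\subsection{Notation and conventions}

The weights $\beta_{ij}=\beta_{ji}\geq0$ define a connected graph on $\Lambda$.
Diagonal weights affect neither the walks nor the spins, so we take
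$\beta_{ii}=0$. Bold letters are vectors indexed by $\Lambda$, the standard basis
is $(\V{e}_i)$, and $(\cdot,\cdot)$ is the standard bilinear pairing. A sum over
$\omega\colon a\to b$ runs over all $k\geq0$ and all sequences
$\omega=(\omega_0,\dots,\omega_k)$ in $\Lambda$ with $\omega_0=a$ and
$\omega_k=b$. We write $\beta_\omega=\prod_{j=1}^k\beta_{\omega_{j-1}\omega_j}$.

All functions are Borel. A function has \emph{moderate growth} if it is bounded
by a polynomial. A function $g$ on $[0,\infty)^\Lambda$ has \emph{rapid decay} if
there is a vertex $o$ such that $|g(\V{\ell})|\leq C_k(1+\ell_o)^{-k}$ for every
$k$. When a function is assumed smooth, these conditions are imposed on each of
its partial derivatives as well.

\section{Two identities for flat geometry}\label{sec:flat}

\subsection{Spin integrals and path sums}

Let $n\geq1$. For $\V{v}\in(\R^n)^\Lambda$ write $x_i=v_i^1$,
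$\partial_i=\partial/\partial x_i$, and $r_i=\frac12v_i\cdot v_i$, and set
\begin{equation}\label{eq:flat-int}
  \fl{\Phi}=\int\Phi(\V{v})\,e^{\frac12(\V{v},\beta\V{v})}
  \prod_{i\in\Lambda}dv_i .
\end{equation}
Given $a\in\Lambda$ and $\sigma\in\R$, let $\fl{\Phi}^\sigma$ be the same integral
with $dv_a$ omitted and $v_a$ pinned to $(\sigma,0,\dots,0)$. Put
$\kappa=\frac12\sigma^2$. A function $F$ on $[0,\infty)^\Lambda$ that appears
inside these integrals is evaluated at $\V{r}$. On such functions define
\[
  I_iF(\V{r})=\int_0^\infty F(\V{r}+t\V{e}_i)\,dt,\qquad
  PF(\V{r})=1_{r_a\leq\kappa}\,F\big(\V{r}+(\kappa-r_a)\V{e}_a\big),
\]
and the positive operators
\begin{equation}\label{eq:K}
  K_{ab}=\sum_{\omega\colon a\to b}\beta_\omega\,I_{\omega_0}\cdots I_{\omega_k},
  \qquad
  \hat K=\sum_{\omega\colon a\to a}\beta_\omega\,
  I_{\omega_0}\cdots I_{\omega_{k-1}}P .
\end{equation}

\subsection{Exponential test functions}

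Fix $M>\max_i\sum_j\beta_{ij}$ and let $\V{M}=(M,\dots,M)$. For
$\V{m}\in\C^\Lambda$ with real part $\V{M}$, let
\[
  F_{\V{m}}(\V{r})=e^{-(\V{m},\V{r})},\qquad
  A=\operatorname{diag}(\V{m})-\beta,\qquad
  q=\sum_{i,j\neq a}\beta_{ai}(B^{-1})_{ij}\beta_{ja},
\]
where $B$ is $A$ with row and column $a$ deleted. Both $A$ and $B$ are symmetric
with positive definite real part.

\begin{lemma}\label{lem:exp}
With absolute convergence,
\begin{equation}\label{eq:exp}
  K_{ab}F_{\V{m}}=(A^{-1})_{ab}F_{\V{m}},\qquad\text{and}\qquad
  \hat KF_{\V{m}}=e^{-\kappa(m_a-q)}F_{\V{m}}\ \text{ on }\{r_a=0\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $I_iF_{\V{m}}=F_{\V{m}}/m_i$, the first formula is the Neumann series
\[
  (A^{-1})_{ab}=\sum_{\omega\colon a\to b}
  \frac{\beta_\omega}{m_{\omega_0}\cdots m_{\omega_k}},
\]
which converges absolutely by the choice of $M$.

For the second, note that
$PF_{\V{m}}=e^{-\kappa m_a}1_{r_a\leq\kappa}\prod_{i\neq a}e^{-m_ir_i}$ is a
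product of functions of one coordinate. A path from $a$ to $a$ consists of
$N\geq0$ excursions from $a$. Its $N$ operators $I_a$ turn $1_{r_a\leq\kappa}$
into $\kappa^N/N!$ at $r_a=0$, and every other $I_i$ gives a factor $1/m_i$. By
the Neumann series for $B^{-1}$, the sum over each excursion is $q$. The total
factor is $e^{-\kappa m_a}\sum_N(\kappa q)^N/N!$.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $F$ be bounded with compact support, and let
$\rho\in C^1_c((\R^n)^\Lambda)$. Then
\begin{equation}\label{eq:flat}
  \fl{\rho\,x_bF}=\sum_{a\in\Lambda}\fl{(\partial_a\rho)K_{ab}F},
  \qquad
  \fl{F}^\sigma=\fl{\hat KF}^0 .
\end{equation}
\end{proposition}

\begin{proof}
We first check \eqref{eq:flat} for $F=F_{\V{m}}$, which turns the weight in
\eqref{eq:flat-int} into $e^{-\frac12(\V{v},A\V{v})}$. Gaussian integration by
parts gives
\begin{equation}\label{eq:gauss1}
  \fl{\rho\,x_bF_{\V{m}}}=\sum_a(A^{-1})_{ab}\fl{(\partial_a\rho)F_{\V{m}}}.
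\end{equation}
Moving the pin from $0$ to $\sigma$ multiplies the weight by
$\exp(-\kappa m_a+\sigma\sum_j\beta_{aj}x_j)$, so completing the square gives
\begin{equation}\label{eq:gauss2}
  \fl{F_{\V{m}}}^\sigma=e^{-\kappa(m_a-q)}\fl{F_{\V{m}}}^0 .
\end{equation}
By Lemma~\ref{lem:exp} these are the two identities in \eqref{eq:flat}.

If $F\in C_c^\infty(\R^\Lambda)$, then Fourier inversion applied to
$F/F_{\V{M}}$ gives
\begin{equation}\label{eq:fourier}
  F=\int_{\R^\Lambda}\varphi(\V{\nu})\,F_{\V{M}+\mathrm{i}\V{\nu}}\,d\V{\nu}
\end{equation}
with $\varphi$ a Schwartz function. Since $|F_{\V{m}}|=F_{\V{M}}$, Fubini's
theorem yields \eqref{eq:flat} for such $F$. Finally, each side of either identity
is the integral of $F$ against a signed measure, which is locally finite because
it integrates $F_{\V{M}}$ absolutely. Two such measures that agree on
$C_c^\infty$ are equal.
\end{proof}

\section{Isomorphism theorems for the three geometries}\label{sec:curved}

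\subsection{Random walks and spin models}

Let $D=[0,\infty)$ if $\eps\in\{0,1\}$, and $D=[0,1)$ if $\eps=-1$. For
$\V{\ell}\in D^\Lambda$ put
\begin{equation}\label{eq:cov}
  z_i=1+\eps\ell_i,\qquad r_i=\ell_i+\tfrac{\eps}{2}\ell_i^2,
  \qquad\text{so that}\qquad dr_i=z_i\,d\ell_i .
\end{equation}
The map $\ell_i\mapsto r_i$ is an increasing diffeomorphism from $D$ onto
$[0,\infty)$, or onto $[0,\frac12)$ if $\eps=-1$. We use it to regard functions of
$\V{\ell}$ as functions of $\V{r}$, and we extend them by zero outside their
domain.

\paragraph{Random walks}
Under $\E_{a,\V{\ell}}$ the walk starts at $a$, has local times
$L^i_t=\ell_i+\int_0^t1_{X_{t'}=i}\,dt'$, and jumps according to
\eqref{eq:rates}. It dies at the time $\zeta$ at which $\V{L}_t$ leaves
$D^\Lambda$, so $\zeta=\infty$ unless $\eps=-1$. The rates are bounded on bounded
time intervals, and hence there is no explosion. For $\eps=\pm1$ the quantity
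called local time in~\cite{BHS} is $1+\eps L^i_t$, and test functions there are
accordingly written as functions of $\V{z}$.

\paragraph{Spin models}
Given $v_i\in\R^n$, with $|v_i|<1$ if $\eps=-1$, define $\ell_i$ and $z_i$ by
\eqref{eq:cov} with $r_i=\frac12|v_i|^2$. Then $z_i=\sqrt{1+\eps|v_i|^2}$. The
spin is $u_i=v_i\in\R^n$ if $\eps=0$. Otherwise it is $u_i=(z_i,v_i)$, which lies
in $\HH^n$ if $\eps=1$ and in $\bbS^n_+$ if $\eps=-1$. In each case the inner
product is $u_i\cdot u_j=v_i\cdot v_j-\eps z_iz_j$, and the energy is
$H=\frac12\sum_{i,j}\beta_{ij}H_{ij}$, where
\[
  H_{ij}=\tfrac12(u_i-u_j)\cdot(u_i-u_j)
  =\ell_i+\ell_j+\eps\ell_i\ell_j-v_i\cdot v_j .
\]
The unnormalised expectation is $[\Phi]=\int\Phi\,e^{-H}\prod_idv_i/z_i$.

\paragraph{Symmetries and pinning}
Fix $s\in\R$, with $|s|<\pi/2$ if $\eps=-1$. For $\eps=0,1,-1$ respectively, let
\[
  (c,\sigma,\gamma)=(1,\,s,\,\tfrac12s^2),\qquad
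  (\cosh s,\,\sinh s,\,\cosh s-1),\qquad(\cos s,\,\sin s,\,1-\cos s).
\]
The translation, boost, or rotation $\theta_s$ fixes $v_i^2,\dots,v_i^n$ and acts
by
\begin{equation}\label{eq:theta}
  \theta_sx_i=cx_i+\sigma z_i,\qquad\theta_s\ell_i=c\ell_i+\sigma x_i+\gamma .
\end{equation}
It moves the spin with $v_a=0$ to the spin with $v_a=(\sigma,0,\dots,0)$, at which
$\ell_a=\gamma$ and $r_a=\kappa$. Let $[\Phi]^s$ be the expectation in which
$v_a$ is pinned to this value and $dv_a/z_a$ is omitted. If $\eps\geq0$, then
$\theta_s$ preserves $H$ and each $dv_i/z_i$, so
\begin{equation}\label{eq:inv}
  [\Phi]=[\Phi\circ\theta_s],\qquad[\Phi]^s=[\Phi\circ\theta_s]^0 .
\end{equation}

\subsection{Fundamental change of variables identity}

The geometry enters through the function
\begin{equation}\label{eq:W}
  W(\V{\ell})=\exp\Big(-\frac12\sum_{i,j}\beta_{ij}
  (\ell_i+\ell_j+\eps\ell_i\ell_j)\Big)\prod_i\frac1{z_i}.
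\end{equation}
For the spins, the definitions above say that
\begin{equation}\label{eq:spin}
  [\Phi]=\fl{W\Phi},\qquad[\Phi]^s=\fl{z_aW\Phi}^\sigma .
\end{equation}
For the walk, let $\tau=\inf\{t:L^a_t\geq\gamma\}$, and define
\[
  G_{ab}g(\V{\ell})=\E_{a,\V{\ell}}\int_0^\zeta g(\V{L}_t)1_{X_t=b}\,dt,
  \qquad
  \hat Gg(\V{\ell})=\E_{a,\V{\ell}}\big(g(\V{L}_\tau)1_{\tau<\zeta}\big).
\]

\begin{lemma}\label{lem:conj}
If $g$ is bounded with compact support in $D^\Lambda$, then
\begin{equation}\label{eq:conj}
  z_aW\,G_{ab}g=K_{ab}(Wg),\qquad\text{and}\qquad
  z_aW\,\hat Gg=\hat K(z_aWg)\ \text{ on }\{\ell_a=0\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $g\geq0$. While the walk waits at $i$ only its $i$th local time
changes. Its jump rates $\beta_{ij}z_j$ therefore stay constant, with sum
$\lambda_i=\sum_j\beta_{ij}z_j$. Put
\begin{align*}
  R_ig(\V{\ell})&=z_i\int_0^\infty e^{-\lambda_it}g(\V{\ell}+t\V{e}_i)\,dt,\\
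  Sg(\V{\ell})&=z_a1_{\ell_a\leq\gamma}\,e^{-\lambda_a(\gamma-\ell_a)}
  g\big(\V{\ell}+(\gamma-\ell_a)\V{e}_a\big).
\end{align*}
The exponentials are the probabilities of not jumping. Decomposing according to
the sequence of vertices visited gives
\begin{equation}\label{eq:paths}
  z_aG_{ab}=\sum_{\omega\colon a\to b}\beta_\omega R_{\omega_0}\cdots R_{\omega_k},
  \qquad
  z_a\hat G=\sum_{\omega\colon a\to a}\beta_\omega
  R_{\omega_0}\cdots R_{\omega_{k-1}}S ,
\end{equation}
the latter on $\{\ell_a=0\}$. Here the prefactor $z_j$ of each operator after the
first is part of the rate of the jump into $j$, and the prefactor of the first
operator is the $z_a$ on the left.

By \eqref{eq:W} we have
$(z_iW)(\V{\ell}+t\V{e}_i)=e^{-\lambda_it}(z_iW)(\V{\ell})$ whenever
$\ell_i+t\in D$. Together with $dr_i=z_i\,d\ell_i$, this gives
\begin{equation}\label{eq:step}
  W\,R_ig=\int_0^\infty(z_iWg)(\V{\ell}+t\V{e}_i)\,dt=I_i(Wg),
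  \qquad W\,Sg=P(z_aWg),
\end{equation}
for every $g\geq0$. Multiply \eqref{eq:paths} by $W$ and apply \eqref{eq:step} to
each factor in turn. The resulting sums are those in \eqref{eq:K}.
\end{proof}

\subsection{BFS--Dynkin isomorphism theorem}

Call a pair $(\rho,g)$ \emph{admissible} if $\rho$ is a $C^1$ function of the
spins, $g$ is a function on $D^\Lambda$, and there is a function $p$ on
$D^\Lambda$, non-decreasing in each coordinate, such that
\begin{equation}\label{eq:adm}
  |\rho|+\sum_a|\partial_a\rho|\leq p(\V{\ell}),\qquad
  \big[\big(1+(\V{x},\V{x})\big)\,p\,|g|\big]<\infty .
\end{equation}
This covers the hypotheses used in~\cite{BHS}. Indeed, if $\eps\geq0$, then by
Lemma~\ref{lem:int} it holds when $\rho$ is smooth with moderate growth and $g$
has rapid decay. For any $\eps$ it holds for all $\rho\in C^1$ when $g$ is
integrable with compact support.

\begin{theorem}\label{thm:dynkin}
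If $(\rho,g)$ is admissible and $b\in\Lambda$, then, with absolute convergence,
\begin{equation}\label{eq:master}
  [\rho\,x_b\,g(\V{\ell})]
  =\sum_{a\in\Lambda}\big[z_a(\partial_a\rho)\,G_{ab}g(\V{\ell})\big].
\end{equation}
In particular, the choice $\rho=x_a$ gives
\begin{equation}\label{eq:dynkin}
  [x_ax_b\,g(\V{\ell})]=[z_a\,G_{ab}g(\V{\ell})].
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $g$ is bounded with compact support. Local times increase, so
$G_{ab}g$ has compact support too, and we may assume the same of $\rho$. By
\eqref{eq:spin}, Proposition~\ref{prop:flat}, and Lemma~\ref{lem:conj},
\[
  [\rho\,x_bg]=\fl{\rho\,x_bWg}=\sum_a\fl{(\partial_a\rho)K_{ab}(Wg)}
  =\sum_a[z_a(\partial_a\rho)G_{ab}g].
\]

In general, let $g_N\to g$ be bounded truncations with compact support and
$|g_N|\uparrow|g|$. Since $p(\V{\ell})\leq p(\V{L}_t)$, the case of
\eqref{eq:dynkin} just proved gives
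\[
  \big[z_a|\partial_a\rho|\,G_{ab}|g_N|\big]\leq\big[z_aG_{ab}(p|g_N|)\big]
  =\big[x_ax_b\,p|g_N|\big]\leq\big[(\V{x},\V{x})\,p|g|\big]<\infty .
\]
By monotone convergence the right-hand side of \eqref{eq:master} converges
absolutely, and dominated convergence then gives \eqref{eq:master} for $g$.
\end{proof}

\subsection{Ray--Knight isomorphism theorem}

\begin{theorem}\label{thm:rk}
Let $g\colon D^\Lambda\to\R$ be bounded with compact support, or non-negative.
Then
\begin{equation}\label{eq:rk}
  [g(\V{\ell})]^s
  =\big[\E_{a,\V{\ell}}\big(g(\V{L}_\tau)1_{\tau<\zeta}\big)\big]^0 .
\end{equation}
If $\eps\geq0$, the left-hand side equals $[g(\theta_s\V{\ell})]^0$.
\end{theorem}

\begin{proof}
For bounded $g$ with compact support, the same three steps give
\[
  [g]^s=\fl{z_aWg}^\sigma=\fl{\hat K(z_aWg)}^0=[\hat Gg]^0 .
\]
Monotone convergence extends this to $g\geq0$. The last claim is \eqref{eq:inv}.
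\end{proof}

\begin{remark}
For $\eps\geq0$ the indicator in \eqref{eq:rk} is omitted in~\cite{BHS}. It equals
one almost surely, because on a finite connected graph every local time of the
SRW and of the VRJP tends to infinity; for the VRJP see \cite[Lemma~1]{DV}.
\end{remark}

\subsection{Eisenbaum isomorphism theorem}

For $\V{h}\in[0,\infty)^\Lambda$, killing the walk at rate $h_i$ at each vertex
$i$ replaces $G_{ab}$ by
\[
  G^h_{ab}g(\V{\ell})=\E_{a,\V{\ell}}\int_0^\zeta
  e^{-(\V{h},\V{L}_t-\V{\ell})}g(\V{L}_t)1_{X_t=b}\,dt .
\]
The normalised spin expectation with field $\V{h}$ is
$\langle\Phi\rangle_h=[\Phi e^{-(\V{h},\V{\ell})}]/[e^{-(\V{h},\V{\ell})}]$.

\begin{theorem}\label{thm:eis}
If $\eps\geq0$, let $\V{h}\neq\V{0}$ and let $g$ have moderate growth. If
$\eps=-1$, let $g$ be integrable with compact support. Then
\begin{equation}\label{eq:eis}
  \big[x_b\,g(\V{\ell})\,e^{-(\V{h},\theta_{-s}\V{\ell})}\big]
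  =\sum_ah_a\big[(x_a-\theta_{-s}x_a)\,G^h_{ab}g(\V{\ell})\,
  e^{-(\V{h},\theta_{-s}\V{\ell})}\big].
\end{equation}
For $\eps\geq0$ this is equivalent to
\begin{equation}\label{eq:eis2}
  \big\langle(\theta_sx_b)\,g(\theta_s\V{\ell})\big\rangle_h
  =\sum_ah_a\big\langle(\theta_sx_a-x_a)\,
  (G^h_{ab}g)(\theta_s\V{\ell})\big\rangle_h .
\end{equation}
\end{theorem}

\begin{proof}
Following~\cite{BHS}, take $\rho=e^{(\V{h},\V{\ell}-\theta_{-s}\V{\ell})}$ and
$f=ge^{-(\V{h},\V{\ell})}$. By \eqref{eq:cov} we have
$z_a\partial_a\ell_a=x_a$, so \eqref{eq:theta} gives
$z_a\partial_a\rho=h_a(x_a-\theta_{-s}x_a)\rho$. Also
$G_{ab}f=e^{-(\V{h},\V{\ell})}G^h_{ab}g$. Thus \eqref{eq:eis} is
\eqref{eq:master} for the pair $(\rho,f)$, and \eqref{eq:eis2} follows from
\eqref{eq:inv}.

It remains to check that $(\rho,f)$ is admissible when $\eps\geq0$. We have
$\theta_{-s}\ell_i\geq\delta\ell_i-C$, with $\delta=\frac12$ if $\eps=0$ (as
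$sx_i\leq\frac14x_i^2+s^2$) and $\delta=e^{-|s|}$ if $\eps=1$ (as
$|x_i|\leq z_i$). In both cases $\partial_a\rho/\rho$ is bounded. We may therefore
take $p=C'e^{(1-\delta)(\V{h},\V{\ell})}$. Then
$p|f|=C'|g|e^{-\delta(\V{h},\V{\ell})}$, and Lemma~\ref{lem:int} gives
\eqref{eq:adm}.
\end{proof}

\begin{remark}
Summing \eqref{eq:eis2} over $b$, with $g$ depending on $b$, gives the form stated
in \cite[Theorem~3.5]{BHS}. For $\eps=-1$, \eqref{eq:eis} is the identity obtained
in the proof of \cite[Theorem~4.6]{BHS}. The statement printed in the arXiv
version of that theorem has a misprint in the sign of its last exponent, and
writes $g(X_t,\V{L}_t)$ for $g(\V{L}_t)$ times the indicator of the endpoint.
\end{remark}

\section{Isomorphism theorems for supersymmetric spin models}\label{sec:susy}

\subsection{The models}

Now let $v_i=(x_i,y_i,\xi_i,\eta_i)$, where $x_i,y_i$ are real and $\xi_i,\eta_i$
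are generators of a Grassmann algebra, and put
\[
  v_i\cdot v_j=x_ix_j+y_iy_j-\xi_i\eta_j+\eta_i\xi_j,\qquad
  dv_i=\frac1{2\pi}\,dx_i\,dy_i\,\partial_{\eta_i}\partial_{\xi_i}.
\]
A smooth function of the even forms $r_i=\frac12(x_i^2+y_i^2)-\xi_i\eta_i$ is
defined by its Taylor expansion in the $\xi_i\eta_i$, which terminates. With this
reading, the formulas of Section~\ref{sec:curved} define the $\R^{2|2}$,
$\HH^{2|2}$, and $\bbS^{2|2}_+$ models of~\cite{BHS}, and \eqref{eq:spin} still
holds. So does \eqref{eq:inv}, since $\theta_s$ is generated by the operators
$z_i\partial_i$ and $\int(z_i\partial_i\Phi)\,dv_i/z_i=0$ for compactly supported
$\Phi$. The walks are unchanged.

The one Grassmann integral we need is
$(\prod_i\partial_{\eta_i}\partial_{\xi_i})e^{(\V{\xi},A\V{\eta})}=\det A$, which
is the Leibniz formula for the determinant.

\subsection{BFS--Dynkin and Ray--Knight isomorphism theorems}

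\begin{theorem}\label{thm:susy}
Let $[\cdot]$ be the superexpectation of the $\R^{2|2}$, $\HH^{2|2}$, or
$\bbS^{2|2}_+$ model, and let $g$ be smooth with compact support in $D^\Lambda$.
Then
\begin{equation}\label{eq:susy}
  [x_ax_b\,g(\V{\ell})]=\E_{a,\V{0}}\int_0^\zeta g(\V{L}_t)1_{X_t=b}\,dt,
  \qquad
  [g(\V{\ell})]^s=\E_{a,\V{0}}\big(g(\V{L}_\tau)1_{\tau<\zeta}\big).
\end{equation}
If $\eps\geq0$, then $[g(\V{\ell})]^s=[g(\theta_s\V{\ell})]^0$, and the first
identity holds for all smooth $g$ with rapid decay.
\end{theorem}

\begin{proof}
For the test function $F_{\V{m}}$ the weight factorises:
\[
  F_{\V{m}}(\V{r})\,e^{\frac12(\V{v},\beta\V{v})}
  =e^{-\frac12(\V{x},A\V{x})}\,e^{-\frac12(\V{y},A\V{y})}\,e^{(\V{\xi},A\V{\eta})}.
\]
The two real integrals together give $(2\pi)^{|\Lambda|}/\det A$, so
$\fl{F_{\V{m}}}=1$. Likewise $\fl{F_{\V{m}}}^0=1$, with $B$ in place of $A$. The
Gaussian formulas \eqref{eq:gauss1}, with $\rho=x_a$, and \eqref{eq:gauss2}
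concern only the $\V{x}$-integral. They now read
$\fl{x_ax_bF_{\V{m}}}=(A^{-1})_{ab}$ and
$\fl{F_{\V{m}}}^\sigma=e^{-\kappa(m_a-q)}$. By Lemma~\ref{lem:exp}, therefore,
\begin{equation}\label{eq:susy-flat}
  \fl{x_ax_bF}=K_{ab}F(\V{0}),\qquad\fl{F}^\sigma=\hat KF(\V{0})
\end{equation}
for $F=F_{\V{m}}$. Formula \eqref{eq:fourier} extends this to
$F\in C_c^\infty(\R^\Lambda)$: Taylor expansion in the $\xi_i\eta_i$ only produces
polynomials in $\V{\nu}$, and these are integrable against $\varphi$.

As functions of $\V{r}$, both $Wg$ and $z_aWg$ are restrictions of functions in
$C_c^\infty(\R^\Lambda)$. Insert them into the two identities in
\eqref{eq:susy-flat}, and use \eqref{eq:spin} on the left and
Lemma~\ref{lem:conj} on the right. This proves \eqref{eq:susy}, because $z_aW=1$
at $\V{\ell}=\V{0}$.

Now let $\eps\geq0$. The claim about $\theta_s$ is \eqref{eq:inv}. Suppose $g$ has
rapid decay in $\ell_o$. Choose smooth compactly supported cutoffs
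$0\leq\chi_N\uparrow1$, equal to one on $[0,N]^\Lambda$, with each derivative
bounded uniformly in $N$. The real integrand defining $[x_ax_bg\chi_N]$ is bounded,
uniformly in $N$, by the density of the ordinary $n=2$ model times a polynomial
times $\max_{|\alpha|\leq|\Lambda|}|g^{(\alpha)}|$. By Lemma~\ref{lem:int},
$[x_ax_bg\chi_N]\to[x_ax_bg]$. The same bound for $g_*=(1+\ell_o)^{-k}$, with $k$
large, shows that $G_{ab}(g_*\chi_N)(\V{0})=[x_ax_bg_*\chi_N]$ stays bounded.
Hence $G_{ab}g_*(\V{0})<\infty$. Since $|g|\leq Cg_*$, dominated convergence gives
$G_{ab}(g\chi_N)(\V{0})\to G_{ab}g(\V{0})$.
\end{proof}

\appendix
\section{Convergence of the spin integrals}\label{app}

Here $[\cdot]$ is the ordinary expectation of Section~\ref{sec:curved}, and
$|\V{\ell}|=\sum_i\ell_i$.

\begin{lemma}\label{lem:int}
Let $\eps\geq0$ and $o\in\Lambda$. If $\Phi\geq0$ is bounded by a polynomial in
$\V{v}$, then $[\Phi\,(1+\ell_o)^{-k}]<\infty$ for all large $k$.
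\end{lemma}

\begin{proof}
For all $i,j$ we have $H_{ij}\geq0$ and $1+\ell_j\leq2(1+\ell_i)(1+H_{ij})$. For
$\eps=0$ this follows from $|v_j|^2\leq2|v_i|^2+2|v_i-v_j|^2$. For $\eps=1$ the
numbers $1+\ell_j$, $1+\ell_i$, and $1+H_{ij}$ are the hyperbolic cosines of the
sides of a triangle, and $\cosh(t+t')\leq2\cosh t\cosh t'$. Following paths from
$o$ in the connected graph gives
$1+|\V{\ell}|\leq C(1+\ell_o)(1+H)^{|\Lambda|}$, and therefore
\[
  e^{-H}(1+\ell_o)^{-k}\leq C_k(1+|\V{\ell}|)^{-k}.
\]
The claim follows, since $|v_i|\leq1+\ell_i$ and $z_i\geq1$.
\end{proof}

\end{document}
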